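\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[R-equivalence on complete intersections]{R-equivalence on low
degree complete intersections with bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^n$ be a smooth complete intersection of type
$(d_1,\dots,d_r)$ with $\sum d_i^2\leq n$. We prove that R-equivalence
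on $X$ is trivial over $k((t))$ and over function fields of curves over
$k$, for every pseudo algebraically closed field $k$ of characteristic
$0$. The same follows over $p$-adic fields when $p$ is large in terms
of $n$ and the valuation of the discriminant.
\end{abstract}

\maketitle
\tableofcontents

\section{Statement of results}\label{sec-results}

Let $X\subset\PP^n_K$ be a smooth complete intersection of
hypersurfaces whose degrees satisfy
\begin{equation}\label{eq-low}
d_1^2+\dots+d_r^2\leq n.
\end{equation}
In \cite{dJS}, de Jong and Starr show that $X$ is rationally simply
connected: suitable spaces of rational curves through two general
points of $X$ are rationally connected. In \cite{Pi}, Pirutka deduces
that any two rational points of $X$ are R-equivalent if $K$ is
$\CC((t))$ or the function field of a complex curve.

These fields have cohomological dimension $1$. The next case is that
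of cohomological dimension $2$, and above all that of $p$-adic fields;
see the questions collected by Colliot-Th\'el\`ene in
\cite[section 10]{CT}. Is R-equivalence still trivial in the range
\eqref{eq-low}? The argument of \cite{Pi} does not apply, because a
rationally connected variety over such a field need not have a
rational point.

Over a $p$-adic field there are finitely many R-equivalence classes
\cite{K99}, and there is just one if $X$ has good, separably rationally
connected reduction and the residue field is large
\cite[theorem 8]{KS}. With bad reduction, Madore \cite{M} proves
triviality for cubic hypersurfaces with $n\geq 11$. For arbitrary
degrees, one can join two points by a pair of lines. Over a $C_2$
field the necessary equations have a solution when
$n\geq\sum(2d_i^3+d_i)/3$, and by \cite{AK} this carries over to
$p$-adic fields with $p$ large. We know of no earlier bound which is
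less than cubic in the degrees. We reach the range \eqref{eq-low} over
the following fields.

\begin{thm}\label{thm-main}
Let $k$ be a pseudo algebraically closed field of characteristic $0$.
Let $X\subset\PP^n_K$ be defined by forms $f_1,\dots,f_r$ whose degrees
satisfy \eqref{eq-low}. Suppose that either
\begin{enumerate}
\item $K$ is a finite extension of $k(t)$, or
\item $K=k((t))$ and $X$ is smooth of codimension $r$.
\end{enumerate}
Then $X(K)$ consists of exactly one R-equivalence class, and the degree
map $\mathrm{CH}_0(X)\to\ZZ$ is an isomorphism.
\end{thm}

Here a field is \emph{pseudo algebraically closed}, or PAC, if every
geometrically integral variety over it has a rational point.
\emph{R-equivalence} is the equivalence relation on $X(K)$ generated by
$\gamma(0)\sim\gamma(\infty)$ for $K$-morphisms $\gamma:\PP^1\to X$.
No assumption is made on the reduction of $X$, and in case (1) even $X$
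itself may be arbitrarily singular.

Now let $K$ be a non-archimedean local field, with valuation normalized
by $\val(K^*)=\ZZ$, and let $f=(f_1,\dots,f_r)$ have integral
coefficients. Define
\begin{equation}
\delta(f)=\sup_v\ \min_{i,\mu}\ \{\val f_i(v),\ \val\mu(v)\},
\end{equation}
where $v$ runs over the primitive vectors in $\overline K^{\,n+1}$ and
$\mu$ over the $r\times r$ minors of the Jacobian matrix of $f$. This
number is finite iff $X$ is smooth of codimension $r$, and zero iff the
equations have good reduction. For a hypersurface it is at most the
valuation of the discriminant.

\begin{thm}\label{thm-padic}
Given $n$ and $m$, there are integers $p_0$ and $e_0$ with the
following property. Let $K$ be a non-archimedean local field of residue
characteristic greater than $p_0$, and let $X\subset\PP^n_K$ be defined
by integral forms $f$ satisfying \eqref{eq-low} and $\delta(f)\leq m$.
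Then $X(K)$ is nonempty, and any two of its points are joined by a
$K$-morphism $\PP^1\to X$ of degree at most $e_0$.
\end{thm}

Our bound $p_0$ depends on $m$ as well as on $n$. So we do not settle
the question over every $p$-adic field: it remains open when $p$ is
small relative to $n$ and $\delta(f)$.

Instead of looking for a rational point on a space of rational curves,
we look for rational curves on a space of sections. For $K=k(t)$, the
count of Tsen and Lang \cite{L} shows that the sections of bounded
height are cut out of a projective space over $k$ by equations in the
Fano range. This scheme can be very singular. By Koll\'ar \cite{K07}
and Hogadi--Xu \cite{HX}, it contains a rationally connected
subvariety, and hence a $k$-point; spaces of sections are used over PAC
fields in this way by Starr and Xu \cite{SX}. In
sections~\ref{sec-acc} through \ref{sec-sections} we prove the stronger
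statement that all its $k$-points are R-equivalent. To pass from $k(t)$
to $k((t))$ we approximate the equations of $X$. The resulting curves
have no degree bound, so in sections~\ref{sec-def} and \ref{sec-lift}
we lift them to $X$ with a loss of precision independent of the curve.

The only property of $k$ which enters is the following.

\begin{hyp}\label{hyp-k}
The field $k$ has characteristic $0$, and every smooth, projective,
rationally connected $k$-variety has exactly one R-equivalence class of
$k$-points.
\end{hyp}

PAC fields of characteristic $0$ satisfy hypothesis~\ref{hyp-k} by a
theorem of Koll\'ar and Szab\'o \cite[theorem 19]{KS} (in low
dimension, take the product with $\PP^3$). The hypothesis passes to
finite extensions by Weil restriction.

We also use a theorem of Koll\'ar. A field is \emph{large} if rational
points are dense on every variety with a smooth rational point. Fields
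with a nontrivial henselian valuation are large \cite{Po}.

\begin{thm}[{\cite{K99}, \cite[theorem 23]{K04}}]\label{thm-kollar}
Let $X$ be a smooth, projective, rationally connected variety of
dimension at least $3$ over a large field $\kappa$ of characteristic
$0$. Every nonempty finite set of R-equivalent $\kappa$-points lies on
an embedded $\PP^1_\kappa\subset X$ on which $T_X$ is ample.
\end{thm}

\section{Accessible points}\label{sec-acc}

In sections~\ref{sec-acc} through \ref{sec-sections}, $k$ is a field
satisfying hypothesis~\ref{hyp-k}. Varieties are integral, resolutions
are projective, and rational connectedness is meant geometrically. The
irreducible components of a simple normal crossings divisor are smooth
over the ground field. For singularities of pairs we follow \cite{K13}.

\begin{defn}
A variety over a field of characteristic $0$ is \emph{birationally
Fano} if it is birational over that field to a normal, projective,
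geometrically integral variety $F$ carrying a klt pair $(F,\Delta)$
with $-(K_F+\Delta)$ ample. We allow $F$ to be a point.
\end{defn}

Such a variety is rationally connected \cite{Z}. The property is
preserved by field extension. If it holds for the generic fiber of a
morphism, then it holds for all fibers over a dense open subset of the
base.

\begin{defn}
Let $C$ be a smooth curve over $k$ with a point $0\in C(k)$. A
\emph{Fano family} is a projective, surjective morphism of varieties
$V\to C$ whose generic fiber $V_\eta$ is birationally Fano over $k(C)$.
A $k$-point of the fiber $V_0$ is \emph{accessible} if it satisfies the
conditions of the next lemma.
\end{defn}

\begin{lem}\label{lem-acc}
For $x\in V_0(k)$, the following are equivalent.
\begin{enumerate}
\item The point $x$ lifts to a $k$-point of some resolution of $V$.
\item There is an arc $\Spec k[[z]]\to V$ centered at $x$ whose generic
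point lies in the smooth locus of $V_\eta$.
\item The point $x$ lifts to a $k$-point of every resolution of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
A $k$-point of a smooth variety is the center of an arc whose generic
point lies in any given dense open set. So (1) implies (2).

Assume (2), and let $Y\to V$ be a resolution. The arc gives a smooth
rational point of $V\otimes_k k((z))$. A regular system of parameters
there defines a valuation of the function field with residue field
$k((z))$. Its center on $Y\otimes_k k((z))$ is a rational point lifting
the given one. By properness the whole arc lifts to $Y$, which gives
(3). Finally, (3) implies (1) because resolutions exist.
\end{proof}

\section{The induction argument}\label{sec-induct}

This section is devoted to the following theorem.

\begin{thm}\label{thm-degen}
Every Fano family $V\to C$ has an accessible point, and any two
accessible points are R-equivalent in $V_0$.
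\end{thm}

The first assertion also follows from \cite{HX}. We prove both by
induction on the relative dimension. As in \cite{HX}, we run a minimal
model program on the special fiber. We then move each $k$-point from a
component which is contracted to one which is contracted later. This
order of collapsing is the one used by de Fernex, Koll\'ar and Xu for
dual complexes \cite{dFKX}. The first lemma provides a single move.

\begin{lem}\label{lem-move}
Suppose theorem~\ref{thm-degen} holds in relative dimension less than
$q$. Let $E$ be a smooth, projective, geometrically integral
$k$-variety of dimension $q$, and let $\phi:E\dashrightarrow T$ be a
dominant rational map to a projective variety. Let $N\subset E$ be a
closed subvariety which meets the domain of $\phi$ and dominates $T$.
If the generic fibers of both $E$ and $N$ over $T$ are birationally
Fano, then every $k$-point of $E$ is R-equivalent in $E$ to a $k$-point
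of $N$.
\end{lem}

\begin{proof}
If $\dim T=0$, then $E$ and a resolution of $N$ are rationally
connected, and the lemma follows from hypothesis~\ref{hyp-k}.

Suppose $\dim T>0$. Resolve the indeterminacy of $\phi$ without
changing its domain, and replace $N$ by its strict transform. All
$k$-points of $E$ lift, as in lemma~\ref{lem-acc}, so we may assume
that $\phi$ is a morphism. Let $T^\circ\subset T$ be a dense open set
over which $\phi$ is smooth and the fibers of $E$ and $N$ are
birationally Fano.

Given $x\in E(k)$, choose a smooth, locally closed curve $C\subset E$
through $0=x$ which meets $\phi^{-1}(T^\circ)$. Let
$W\subset V\subset E\times_TC$ be the closures of the generic fibers of
$N\times_TC$ and $E\times_TC$ over $C$. Both are Fano families of
relative dimension less than $q$, and $V_\eta$ is smooth. The
tautological section shows that $x\in V_0(k)$ is accessible.

By assumption $W$ has an accessible point $y$. It is the center of an
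arc whose generic point lies in $W_\eta\subset V_\eta$. Thus $y$ is
also accessible in $V$, and so it is R-equivalent to $x$ in
$V_0\subset E$. Since $y\in N(k)$, this proves the lemma.
\end{proof}

\begin{lem}\label{lem-boundary}
Let $V\to C$ be a Fano family. After shrinking $C$ around $0$, there
are a resolution $Y\to V$, with $Y_0=\sum_{i=0}^s m_iE_i$, and a
boundary $\Theta$ on $Y$ with simple normal crossings support, such
that:
\begin{enumerate}
\item $\Theta=\sum E_i+\Gamma+A$, where $\Gamma$ and $A$ are effective,
$A$ is ample over $C$, and $\lfloor\Theta\rfloor=\sum E_i$;
\item $K_Y+\Theta\sim_\QQ G+\sum_{i>0}a_iE_i$, where every $a_i$ is
positive, $G$ is effective and horizontal, and $h^0(Y_\eta,mG)=1$ for
all sufficiently divisible $m>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $C$ is affine and $0$ is a principal divisor. Let
$(F,\Delta)$ be a klt pair birational to $V_\eta$ with $-(K_F+\Delta)$
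ample. Choose a projective model $\mc F\to C$ on which this class
extends to an ample $\QQ$-Cartier class $H$. By Hironaka's theorem
there is a resolution $Y$ of $V$, with a birational morphism
$\mu:Y\to\mc F$ and an effective divisor $D$ such that $-D$ is
$\mu$-ample, for which $Y_0$, $D$, the exceptional divisors of $\mu$
and the strict transform of $\Delta$ together have simple normal
crossings.

On the generic fiber write
\begin{equation}
K_{Y_\eta}+\Gamma_1=\mu^*(K_F+\Delta)+G
\end{equation}
with $\Gamma_1$ and $G$ effective and without common component. The
coefficients of $\Gamma_1$ are less than $1$. The divisor $G$ is
exceptional over $F$, so $h^0(Y_\eta,mG)=1$. Use the same letters for
the closures in $Y$. For small $\epsilon>0$, the class
$A=\mu^*H-\epsilon D$ is ample, and the sum $\Gamma$ of $\Gamma_1$ and
the horizontal part of $\epsilon D$ has coefficients less than $1$.
After shrinking $C$ we have
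\begin{equation}
K_Y+\sum E_i+\Gamma+A\sim_\QQ G+\sum a_iE_i
\end{equation}
for some rational numbers $a_i$.

Add to $A$ a small, general combination of the $E_i$. Then $a_i/m_i$
attains its minimum for just one index, which we call $0$. Subtracting
a multiple of $Y_0\sim0$ gives $a_0=0$ and $a_i>0$ for $i>0$. Finally,
represent $A$ by a small multiple of a general very ample divisor.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-degen}]
Let $q$ be the relative dimension. If $q=0$, then $V=C$. Suppose $q>0$
and the theorem is known in smaller relative dimension. Take
$(Y,\Theta)$ as in lemma~\ref{lem-boundary}. By lemma~\ref{lem-acc}, it
suffices to show that $Y_0(k)$ consists of exactly one R-equivalence
class.

For small $\epsilon>0$ the pair $(Y,\Theta-\epsilon Y_0)$ is klt with
big boundary, and $Y_0\sim0$. So by \cite[corollaries 1.4.2 and
3.9.2]{BCHM}, and by \cite{LM} for nonclosed ground fields, there is a
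$(K_Y+\Theta)$-minimal model program over $C$, defined over $k$,
\begin{equation}
Y=Y^0\dashrightarrow Y^1\dashrightarrow\dots\dashrightarrow Y',
\end{equation}
which ends with $K_{Y'}+\Theta'$ semiample. We mark birational
transforms with the corresponding superscript. Each $(Y^j,\Theta^j)$ is
$\QQ$-factorial and dlt, and $Y^j\dashrightarrow Y$ is an isomorphism
at the generic point of each log canonical center
\cite[lemma 3.38 and corollary 3.44]{KM}. These centers are normal, and
they are the irreducible components of the intersections of the
$E_i^j$ \cite[theorem 4.16]{K13}.

First we study the end of the program. Put $P=G+\sum_{i>0}a_iE_i$.
Only components of $P$ can be contracted, so $E_0$ survives. The
semiample divisor $P'$ has Iitaka dimension $0$ on the generic fiber.
Hence it is vertical, and is a multiple of $Y'_0$. It does not contain
$E_0'$, so $P'=0$. Thus every $E_i$ with $i>0$ is contracted, and
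$E_0'$ is the support of $Y_0'$. Being normal and geometrically
connected, $E_0'$ is geometrically integral.

The pair $(Y',\Theta')$ is plt and $A'$ is big. Write
$A'\sim_\QQ H'+D'$ with $H'$ ample and $D'$ effective. Since
$E_0'\sim_\QQ0$, we may assume $D'$ does not contain $E_0'$. For small
$\epsilon>0$ the pair $(Y',\Theta'-\epsilon A'+\epsilon D')$ is plt,
with log canonical class $-\epsilon H'$. By adjunction, $E_0$ is
birationally Fano. By hypothesis~\ref{hyp-k}, the set $E_0(k)$ is
exactly one R-equivalence class.

Next let $i>0$, and suppose $E_i$ has a $k$-point. Since $E_i$ is
smooth, it is then geometrically integral. Let $Y^j\to Y^{j+1}$ be the
step which contracts $E_i^j$, and let $R$ be its extremal ray. Let
$E_i^j\to T$ be the Stein factorization of the restriction of this
step, and let $F$ be the generic fiber. We have $E_i^j\cdot R<0$ and
$Y^j_0\cdot R=0$. So another component of $Y_0^j$ is positive on $R$,
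and therefore meets $F$. Adjunction \cite[theorem 4.19]{K13} now gives
a dlt pair $(F,\Theta_F)$ over $k(T)$ with $-(K_F+\Theta_F)$ ample and
$\lfloor\Theta_F\rfloor\neq0$.

Pass to the algebraic closure of $k(T)$. For every union $W$ of log
canonical centers, $H^1(F,\mc I_W)$ vanishes \cite[theorem 11.1]{F}.
So $W$ is connected, and any two centers meet. Their intersection is a
union of centers. Hence there is a unique minimal center $\Lambda$. By
uniqueness it is defined over $k(T)$, and by adjunction it is
birationally Fano.

The closure of $\Lambda$ is a log canonical center of $(Y^j,\Theta^j)$
properly contained in $E_i^j$. So it is the birational transform of a
subvariety $N\subset E_i\cap E_l$, where $E_l$ is a component which is
still present on $Y^{j+1}$. Apply lemma~\ref{lem-move} to
$E_i\dashrightarrow T$ and $N$. It shows that every $k$-point of $E_i$
is R-equivalent to a $k$-point of $E_l$. Either $l=0$, or $E_l$ is
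contracted later than $E_i$. After finitely many such moves, every
$k$-point of $Y_0$ reaches $E_0$.
\end{proof}

\section{Spaces of sections}\label{sec-sections}

We now apply theorem~\ref{thm-degen} to systems of equations, first
over $k$ and then over function fields.

\begin{prop}\label{prop-fano}
Let $Z\subset\PP^M_k$ be defined by forms $g_1,\dots,g_b$ of positive
degrees with $\sum\deg g_i\leq M$. Then $Z(k)$ consists of exactly one
R-equivalence class.
\end{prop}

\begin{proof}
Solving the linear equations preserves the inequality. So we may assume
that $b>0$ and all degrees are at least $2$. Choose forms $h_i$ of the
same degrees which define a smooth complete intersection. Then the
equations $g_i+uh_i=0$ define a smooth Fano variety over $k(u)$. Its
closure $V$ over the $u$-line is a Fano family with $V_0\subset Z$. By
theorem~\ref{thm-degen}, $Z(k)$ is nonempty.

Given $x,y\in Z(k)$, Bertini's theorem allows us to choose the $h_i$
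vanishing at $x$ and $y$. These points then extend to constant sections
of $V$, so both are accessible. By theorem~\ref{thm-degen} they are
R-equivalent.
\end{proof}

\begin{prop}\label{prop-function}
Let $K$ be a finite extension of $k(t)$, and let $X\subset\PP^n_K$ be
defined by forms satisfying \eqref{eq-low}. Then $X(K)$ consists of
exactly one R-equivalence class.
\end{prop}

\begin{proof}
Let $\nu=[K:k(t)]$. Expanding in a basis replaces each $f_i$ by $\nu$
forms over $k(t)$ in $\nu(n+1)$ variables. The new system satisfies
\eqref{eq-low}. Its rational points map onto $X(K)$, and its rational
curves give rational curves in $X$. So we may assume $K=k(t)$.

Suppose the coefficients of $f$ are polynomials of degree at most $a$.
Let $Z_m$ be the scheme of solutions of $f(v)=0$ in the projective
space of vectors $v\in k[t]^{n+1}$ of degree at most $m$. It is defined
by $d_im+a+1$ forms of degree $d_i$ for each $i$. For large $m$,
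\begin{equation}
\sum_i d_i(d_im+a+1)\leq nm+n(a+1)\leq(n+1)(m+1)-1.
\end{equation}
So proposition~\ref{prop-fano} applies to $Z_m$. Any two points of
$X(K)$ are represented in $Z_m(k)$ for large $m$. A morphism
$\PP^1_k\to Z_m$ gives a rational map $\PP^1_K\dashrightarrow X$ which
is defined at $0$ and $\infty$ and takes the corresponding values
there. The proposition follows.
\end{proof}

\begin{rmk}
The inequality in proposition~\ref{prop-function} is optimal up to an
additive constant. Suppose $k$ has a cyclic extension of degree $d$.
Then there is a central division algebra of degree $d$ over $k(t)$. If
$\mathrm{Nrd}$ is its reduced norm, the equations
$\mathrm{Nrd}(z)=x_0x_1=0$ have exactly two rational points, and these
are not R-equivalent. Here $n=\sum d_i^2-3$.
\end{rmk}

\section{Some deformation theory}\label{sec-def}

In this section and the next, $\OO$ is a complete discrete valuation
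ring with uniformizer $t$ and with fraction field $K$ of characteristic
$0$. We fix forms $f=(f_1,\dots,f_r)$ over $\OO$ which define a smooth
Fano complete intersection $X\subset\PP^n_K$ of dimension $n-r\geq3$.
We write $J$ for the Jacobian matrix of $f$, and put $s=n+1-r$.

\begin{defn}
Let $M$ and $M'$ be $\OO$-modules, and let $b\geq-h$ be an integer. A
map of sets $\rho:t^hM\to M'$ \emph{gains $b$} if, for every $j\geq h$,
the relation $a-a'\in t^jM$ implies $\rho(a)-\rho(a')\in t^{j+b}M'$.
\end{defn}

We need Hensel's lemma with parameters.

\begin{lem}\label{lem-hensel}
Let $R$ be a $t$-adically complete $\OO$-algebra without $t$-torsion,
and let $\Phi(a,w)$ be a vector of polynomials over $R$ in two sets of
variables. Suppose $\partial_w\Phi(0,0)B=t^cI$ for some matrix $B$, and
$\Phi(0,0)\equiv0\bmod t^{h'}$, where $h'\geq h>2c$. Then there is a
map $a\mapsto w(a)$, defined for $a\equiv0\bmod t^h$, such that:
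\begin{enumerate}
\item $\Phi(a,w(a))=0$ and $w(0)\equiv0\bmod t^{h'-c}$;
\item $w$ gains $-c$;
\item the restriction of $w$ to the kernel of $\partial_a\Phi(0,0)$
gains $h-2c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$ be the sum of the terms of $\Phi$ of degree at least $2$. With
$w=B\eta$, the equation becomes
\begin{equation}\label{eq-fixed}
\eta=-t^{-c}\bigl(\Phi(0,0)+\partial_a\Phi(0,0)a+Q(a,B\eta)\bigr).
\end{equation}
On vectors divisible by $t^{h-c}$, the map $Q$ gains $h-c$. So the
right side of \eqref{eq-fixed} is a contraction of the set
$\eta\equiv0\bmod t^{h-c}$, and has a unique fixed point there. For
$a=0$ it also preserves the set $\eta\equiv0\bmod t^{h'-c}$. This gives
(1).

Subtract the equations for two parameters $a,a'$. The difference
between $\eta-\eta'$ and $-t^{-c}\partial_a\Phi(0,0)(a-a')$ is
$t^{h-2c}$ times a linear combination of the entries of $a-a'$ and
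$\eta-\eta'$. This gives (2) and (3).
\end{proof}

\begin{notat}
For a vector $x$ and a tuple of vectors $g=(g_1,\dots,g_e)$, let
$G(x,g)$ be the list of coefficients of the positive powers of
$\lambda$ in
\begin{equation}
f(x+g_1\lambda+\dots+g_e\lambda^e).
\end{equation}
The coefficient of $\lambda$ is $J(x)g_1$. The matrix $\partial_gG$ has
$e\sum d_i$ rows and $e(n+1)$ columns.
\end{notat}

The next lemma gives free rational curves in all directions through
every point of $X$, with denominators bounded independently of the
point and of its field of definition.

\begin{lem}\label{lem-uniform}
There is an integer $c\geq1$, depending only on $f$, with the following
properties.
\begin{enumerate}
\item Let $R$ be a $t$-adically complete $\OO$-algebra. If
$v\in R^{n+1}$ has a unit coordinate and $f(v)\equiv0\bmod t^{c+1}$,
then $J(v)B=t^cI$ for some matrix $B$ over $R$.
\item Let $R$ be a complete discrete valuation ring dominating $\OO$,
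and let $x\in R^{n+1}$ be a primitive zero of $f$. Then there are an
integer $e$ and solutions $g^1,\dots,g^s\in(R^{n+1})^e$ of $G(x,g)=0$
such that each of the matrices
\begin{equation}\label{eq-matrices}
\partial_gG(x,g^1),\ \dots,\ \partial_gG(x,g^s),\qquad
(g^1_1,\dots,g^s_1)
\end{equation}
has a maximal minor dividing $t^c$.
\end{enumerate}
\end{lem}

\begin{proof}
On each standard affine chart of $\PP^n_\OO$, the $f_i$ and the maximal
minors of $J$ generate an ideal containing $t^c$ for large $c$. In the
situation of (1), it follows that the ideal of maximal minors of $J(v)$
contains $t^c$ times a unit. Cramer's rule gives $B$.

Suppose no $c$ satisfies (2), and let $(R_j,x_j)$ be a counterexample
for $c=j$. Let $(R,x)$ be a nonprincipal ultraproduct of these. Then
$R$ is a henselian valuation ring, and so is its localization $R[1/t]$
at the prime $\mathfrak p=\bigcap_it^iR$. The residue field $\kappa$ of
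$R[1/t]$ contains $K$. It is large, because $R/\mathfrak p$ is a
nontrivial henselian valuation ring of $\kappa$.

Let $\bar x$ be the image of $x$ in $\kappa^{n+1}$. By
theorem~\ref{thm-kollar}, there is a morphism
$\gamma:\PP^1_\kappa\to X_\kappa$ with $\gamma(0)=[\bar x]$ and
$\gamma^*T_X$ ample. Let $e$ be its degree, and write it as
$\bar x+\sum\bar g_i\lambda^i$. Define a vector bundle $\mc E$ by
\begin{equation}
0\longrightarrow\mc E\longrightarrow\OO_{\PP^1}(e)^{n+1}
\xrightarrow{\ J\ }\bigoplus_i\OO_{\PP^1}(d_ie)\longrightarrow0.
\end{equation}
By the Euler sequence, $\mc E$ is an extension of $\gamma^*T_X$ by
$\OO_{\PP^1}$. The extension does not split, since its class maps to
$\pm e$ in $H^1(\PP^1,\Omega_{\PP^1})$. A quotient line bundle of
$\mc E$ of degree at most $0$ would split it. Hence $\mc E$ is ample.

Since $H^1(\mc E(-1))=0$, the matrix $\partial_gG(\bar x,\bar g)$ is
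surjective. So the scheme $G(\bar x,g)=0$ is smooth at $\bar g$. Since
$H^1(\mc E(-2))=0$, the map $g\mapsto g_1$ from this scheme to the
$s$-dimensional space $\ker J(\bar x)$ is smooth at $\bar g$. As
$\kappa$ is large, there are $s$ solutions over $\kappa$ for which all
the matrices \eqref{eq-matrices} have maximal rank.

These solutions lift to $R[1/t]$ by Hensel's lemma. After replacing
$\lambda$ by $t^a\lambda$ for a large integer $a$, their entries lie in
$R$. Each matrix in \eqref{eq-matrices} has a maximal minor which is a
unit of $R[1/t]$, and so divides a power of $t$ in $R$. By \L o\'s's
theorem, (2) holds with a single $c$ for infinitely many $(R_j,x_j)$.
This is a contradiction.
\end{proof}

\section{Lifting rational curves}\label{sec-lift}

The obstruction to lifting a curve from a nearby complete intersection
to $X$ lies in a first cohomology group. We kill it by allowing poles
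in the directions of the curves of lemma~\ref{lem-uniform}. This is a
form of the method of attaching teeth from \cite{GHS} and \cite{K04}.
We carry it out by patching over the rings used in \cite{HHK}.

\begin{prop}\label{prop-lift}
Let $c$ be as in lemma~\ref{lem-uniform}, and let $h>3c$. Let
$X'\subset\PP^n_K$ be defined by forms $f'$ of the same degrees with
$f'\equiv f\bmod t^{h+2c}$. For every morphism $\gamma':\PP^1_K\to X'$,
there is a morphism $\gamma:\PP^1_K\to X$ such that
$\gamma(0)\equiv\gamma'(0)$ and $\gamma(\infty)\equiv\gamma'(\infty)$
modulo $t^h$.
\end{prop}

\subsection{Local data}

Blow up closed points of $\PP^1_\OO$ to obtain a regular surface $S$ on
which $\gamma'$ extends to a morphism to $\PP^n_\OO$. It is given by a
line bundle $L$ and a nowhere vanishing vector $v\in H^0(S,L)^{n+1}$
with $f(v)\equiv0\bmod t^{h+2c}$. Let $S_0$ be the closed fiber, and
define
\begin{equation}
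\mc T=\ker\Bigl(J(v):L^{\oplus(n+1)}\longrightarrow
\bigoplus_iL^{\otimes d_i}\Bigr).
\end{equation}

Let $E$ be an irreducible component of $S_0$, and trivialize $L$ near
its generic point. By lemma~\ref{lem-hensel}, over the completion of
$\OO_{S,E}$ there is a zero $x$ of $f$ with $x\equiv v\bmod t^{h+c}$.
Apply (2) of lemma~\ref{lem-uniform} to $x$, and approximate the
resulting tuples modulo $t^{h+c}$ by tuples $g^1,\dots,g^s$ over
$\OO_{S,E}$. Then for suitable matrices $B_l$,
\begin{equation}\label{eq-teeth}
G(v,g^l)\equiv0\bmod t^{h+c},\qquad \partial_gG(v,g^l)B_l=t^cI.
\end{equation}
In particular $J(v)g_1^l\equiv0\bmod t^{h+c}$. Choose $B$ over
$\OO_{S,E}$ with $J(v)B=t^cI$, and put
\begin{equation}
\xi^l=g^l_1-t^{-c}BJ(v)g^l_1.
\end{equation}
This is a section of $\mc T$, and $\xi^l\equiv g_1^l\bmod t^h$. A
maximal minor of $(\xi^1,\dots,\xi^s)$ divides $t^c$. So at the generic
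point of $E$, the $\xi^l$ are a basis of a submodule of $\mc T$
containing $t^c\mc T$.

All these relations hold in the local rings of $S$ along a dense open
subset $E^\circ\subset E$. We may assume that $E^\circ$ is regular, and
that it meets neither the other components nor the closures of $0$ and
$\infty$. Choose distinct closed points $Q(E,1),\dots,Q(E,s)$ of
$E^\circ$, and let $\mc Q$ be the set of all these points as $E$
varies. For $Q=Q(E,l)$, write $g^Q=g^l$ and $\xi_Q=\xi^l$, and choose
$z_Q\in\OO_{S,Q}$ restricting to a uniformizer on $E$.

Let $\mc P\supset\mc Q$ be a finite set of closed points containing the
specializations of $0$ and $\infty$. Take it so large that
$U=S_0-\mc P$ is a disjoint union of irreducible affine curves, on each
of which some coordinate of $v$ is invertible. We use the following
rings:
\begin{enumerate}
\item $R_U$, the functions on the $t$-adic completion of $S$ over $U$;
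\item $R_P$, the complete local ring of $S$ at $P\in\mc P$;
\item $R_P^\circ$, the product of the completed localizations of $R_P$
at the height one primes containing $t$.
\end{enumerate}
They are $t$-adically complete and flat over $S$. For a coherent sheaf
$\mc G$, denote its base changes to these rings by $\mc G_U$, $\mc G_P$
and $\mc G_P^\circ$. If a power of $t$ kills $\mc G$, then the complex
\begin{equation}\label{eq-cech}
\mc G_U\oplus\bigoplus_{P\in\mc P}\mc G_P\longrightarrow
\bigoplus_{P\in\mc P}\mc G_P^\circ,\qquad(a_U,(a_P))\mapsto(a_P-a_U),
\end{equation}
computes $H^0(S,\mc G)$ and $H^1(S,\mc G)$. This follows from the local
cohomology sequence for $\mc P$, because $U$ is affine and local
cohomology is unchanged by completion.

\subsection{The linear problem}

For an integer $b\geq0$, put
\begin{equation}
\mc A=\mc T_U\oplus\bigoplus_{P\in\mc P}\mc T_P\oplus
\bigoplus_{Q\in\mc Q}z_Q^{-b}R_Q,\qquad
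\mc B=\bigoplus_{P\in\mc P}\mc T_P^\circ.
\end{equation}
Define $\partial:\mc A\to\mc B$ by sending $(a_U,(a_P),(\lambda_Q))$ to
$(a_P-a_U+\lambda_P\xi_P)_P$. The last term is omitted when
$P\notin\mc Q$.

\begin{lem}\label{lem-linear}
For large $b$, the image of $\partial$ contains $t^c\mc B$.
\end{lem}

\begin{proof}
The sets $E^\circ$ are disjoint and open in $S_0$. By extending a
coherent subsheaf of $\mc T/t^c\mc T$ from their union, we obtain a
coherent sheaf $\mc T'$ with $t^c\mc T\subset\mc T'\subset\mc T$ which
has the basis $\xi^1,\dots,\xi^s$ along each $E^\circ$. Similarly, for
each $l$ choose a coherent subsheaf $\mc L_l\subset\mc T'/t\mc T'$
generated by $\xi^l$ along each $E^\circ$. The sum of the $\mc L_l$ has
finite colength, so
\begin{equation}
\bigoplus_lH^1(S_0,\mc L_l)\longrightarrow H^1(S_0,\mc T'/t\mc T')
\end{equation}
is surjective.

For fixed $l$, the complement in $S_0$ of the points $Q(E,l)$ is
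affine. So every class in $H^1(S_0,\mc L_l)$ is a sum of principal
parts $\lambda\xi_Q$ at these points, with $\lambda\in R_Q[1/z_Q]$. The
cohomology is finite dimensional, so poles of some order $b$ suffice.

By \eqref{eq-cech}, the map $\partial$ formed with $\mc T'$ in place of
$\mc T$ is therefore surjective modulo $t$. Its source and target are
$t$-adically complete, so it is surjective. Its target contains
$t^c\mc B$, which proves the lemma.
\end{proof}

\subsection{Patching}

\begin{proof}[Proof of proposition~\ref{prop-lift}]
Fix $b$ as in lemma~\ref{lem-linear}. To each
$\alpha=(a_U,(a_P),(\lambda_Q))$ in $t^h\mc A$ we attach exact zeros of
$f$ on the patches.

Over $R_U$ and over each $R_P$, apply lemma~\ref{lem-hensel} to
$\Phi(a,w)=f(v+a+w)$, with $h'=h+2c$. The required matrix exists by (1)
of lemma~\ref{lem-uniform}. For $a$ in $t^h\mc T_U$ or $t^h\mc T_P$, we
obtain a zero
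\begin{equation}
\phi(a)=v+a+w(a)
\end{equation}
of $f$. Here $w(0)\equiv0\bmod t^{h+c}$, and $w$ gains $h-2c\geq c+1$.
In particular $\phi(a)\equiv v\bmod t^h$. Define $v_U=\phi(a_U)$, and
$v_P=\phi(a_P)$ for $P\notin\mc Q$.

For $Q\in\mc Q$, the relations \eqref{eq-teeth} allow us to apply
lemma~\ref{lem-hensel} to $G(v+a,g^Q+w)$ over $R_Q$. For every
$x\equiv v\bmod t^h$ this gives a tuple $g(x)$ with $G(x,g(x))=0$. As a
function of $x-v$ it gains $-c$, and $g(x)\equiv g^Q\bmod t^{h-c}$.
Define
\begin{equation}
v_Q=x+\sum_{i\geq1}g_i(x)\lambda_Q^i,\qquad\text{where }x=\phi(a_Q).
\end{equation}
This is a vector over $R_Q[1/z_Q]$, and $f(v_Q)=f(x)=0$. Over
$R_Q^\circ$, where $z_Q$ is a unit, we have
\begin{equation}
v_Q-v-a_Q-\lambda_Q\xi_Q=
w(a_Q)+\lambda_Q\bigl(g_1(x)-\xi_Q\bigr)+\sum_{i\geq2}g_i(x)\lambda_Q^i.
\end{equation}
Since $\lambda_Q\equiv0\bmod t^h$ and $g_1(x)\equiv\xi_Q\bmod t^{h-c}$,
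the last two terms gain $h-c$ as functions of $\alpha$. So the whole
right side gains $c+1$.

Now we make these zeros agree. The ring $R_P^\circ$ is a product of
discrete valuation rings, so there is a projection $\pi_P$ from
$(L_P^\circ)^{n+1}$ onto $\mc T_P^\circ$. Define
\begin{equation}
\Psi:t^h\mc A\longrightarrow\mc B,\qquad
\Psi(\alpha)=\bigl(\pi_P(v_P-v_U)\bigr)_{P\in\mc P}.
\end{equation}
We have shown that $\Psi(0)\in t^{h+c}\mc B$ and that $\Psi-\partial$
gains $c+1$. Suppose $\Psi(\alpha)\in t^j\mc B$ with $j\geq h+c$. By
lemma~\ref{lem-linear} there is $\beta\in t^{j-c}\mc A$ with
$\partial\beta=-\Psi(\alpha)$. Then $\Psi(\alpha+\beta)\in
t^{j+1}\mc B$. Starting from $\alpha=0$ and passing to the limit, we
find a zero of $\Psi$.

For this zero, the vector $u=v_P-v_U$ lies in $\ker\pi_P$. The
restriction of $J(v)$ to $\ker\pi_P$ is a square matrix which divides
$t^cI$. Both $v_P$ and $v_U$ are zeros of $f$ congruent to $v$ modulo
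$t^h$. So by Taylor's formula, the entries of $J(v)u$ lie in
$t^h\mathfrak a$, where $\mathfrak a$ is the ideal generated by the
entries of $u$. Hence $t^c\mathfrak a\subset t^h\mathfrak a$, and
$u=0$.

The equation $z_Q=0$ defines near $Q$ a horizontal prime divisor. Since
$\OO$ is henselian, this divisor meets $S_0$ only at $Q$. Let $D$ be
the sum of these divisors. For large $m$, the vectors $v_U$ and $v_P$
define, by \eqref{eq-cech}, compatible sections of
$L(mD)^{\oplus(n+1)}$ modulo all powers of $t$. By the theorem on
formal functions, they come from a section $\tilde v$ over $S$. It
satisfies $f(\tilde v)=0$, and so defines a morphism
$\gamma:\PP^1_K\to X$. The specializations of $0$ and $\infty$ lie in
$\mc P-\mc Q$, and there $\tilde v\equiv v\bmod t^h$.
\end{proof}

\section{Proof of the main theorems}\label{sec-proof}

If every $d_i$ equals $1$, there is nothing to prove. Otherwise
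\eqref{eq-low} gives $n-r\geq3$. So a smooth complete intersection of
this type is a Fano variety of dimension at least $3$, and in
characteristic $0$ it is rationally connected.

\begin{proof}[Proof of theorem~\ref{thm-main}]
We allow $k$ to be any field satisfying hypothesis~\ref{hyp-k}. In case
(1), the assertion on R-equivalence is
proposition~\ref{prop-function}.

In case (2), scale $f$ to have coefficients in $\OO=k[[t]]$. A
polynomial approximation of $f$ has a rational zero by
proposition~\ref{prop-function}. Applying
proposition~\ref{prop-lift} to a constant map shows that $X(K)$ is
nonempty.

Each R-equivalence class in $X(K)$ is open in the $t$-adic topology, by
the argument of \cite{K99}. Indeed, theorem~\ref{thm-kollar} gives a
curve $\gamma$ with $\gamma^*T_X$ ample and $\gamma(0)$ any given
point. On the scheme of maps with the same value at $\infty$,
evaluation at $0$ is smooth at $\gamma$. So its image on $K$-points
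contains a neighborhood of $\gamma(0)$.

Let $x\neq y$ be points of $X(K)$. Choose $h>3c$ so that every point of
$X(K)$ congruent to $x$ modulo $t^h$ is R-equivalent to $x$, and
likewise for $y$. The triples $(f',x',y')$ with $x'\neq y'$ and
$f'(x')=f'(y')=0$ form a vector bundle over an open subset of
$\PP^n\times\PP^n$. So there is such a triple over $k(t)$ which is
congruent to $(f,x,y)$ modulo $t^{h+2c}$, and for which $f'$ defines a
smooth complete intersection $X'$.

By proposition~\ref{prop-function}, $x'$ and $y'$ are R-equivalent. By
theorem~\ref{thm-kollar}, there is a single morphism
$\gamma':\PP^1_K\to X'_K$ with $\gamma'(0)=x'$ and
$\gamma'(\infty)=y'$. Proposition~\ref{prop-lift} gives
$\gamma:\PP^1_K\to X$, and by the choice of $h$,
\begin{equation}
x\sim\gamma(0)\sim\gamma(\infty)\sim y.
\end{equation}

It remains to treat zero-cycles. Fix $x\in X(K)$, and let $P$ be a
closed point with residue field $K'$. In both cases, $K'$ is again a
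field of the kind just considered. So the tautological $K'$-point over
$P$ is R-equivalent to $x$. Pushing forward gives $[P]=[K':K][x]$ in
$\mathrm{CH}_0(X)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-padic}]
We use ultraproducts, following \cite{AK}. Suppose that for every $j$
there is a counterexample $(K_j,f^j)$ to the statement with
$p_0=e_0=j$. Passing to a subsequence, we may assume the degrees $d_i$
are constant. Let $R$ be a nonprincipal ultraproduct of the rings of
integers, let $t\in R$ be the class of a sequence of uniformizers, and
let $f$ be the class of $(f^j)$.

The residue field $k$ of $R$ has characteristic $0$, and it is PAC
\cite{Ax}. Put $\mathfrak p=\bigcap_it^iR$. Then $R/\mathfrak p$ is a
discrete valuation ring, complete because ultraproducts are countably
saturated. So it is isomorphic to $k[[t]]$. Thus $R[1/t]$ is a
henselian local ring with residue field $k((t))$.

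We claim that $f$ defines a smooth complete intersection $\overline X$
over $k((t))$. If not, $f$ and the maximal minors of its Jacobian
matrix have a common zero, with one coordinate equal to $1$, in the
ring of integers $k[[t]][z]/(P)$ of a finite extension. Lift the monic
polynomial $P$ and this zero to $R[z]$. The equations then hold modulo
$(P,t^{m+1})$. By \L o\'s's theorem the same is true in infinitely many
factors. Substituting a root of $P$ there gives $\delta(f^j)\geq m+1$,
which proves the claim.

So $f$ defines a smooth projective scheme $\mc X$ over $R[1/t]$. By
theorem~\ref{thm-main} and Hensel's lemma it has a section. Let $x,y$
be any two sections. By theorems~\ref{thm-main} and \ref{thm-kollar},
there is a morphism $\gamma:\PP^1\to\overline X$ over $k((t))$, with
$\gamma^*T_{\overline X}$ ample, sending $0$ and $\infty$ to their
reductions. If the reductions coincide, we obtain $\gamma$ by composing
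with a double cover of $\PP^1$.

Since $H^1(\gamma^*T_{\overline X}(-2))=0$, the scheme of maps
$\PP^1\to\mc X$ sending $0$ to $x$ and $\infty$ to $y$ is smooth over
$R[1/t]$ at $\gamma$. So $\gamma$ lifts to a curve joining $x$ and $y$,
of some finite degree $e$.

By \L o\'s's theorem, almost all of the varieties defined by the $f^j$
have rational points. For these $j$, choose points $x_j,y_j$ which are
not joined by a rational curve of degree at most $j$, and apply the
above to $x=(x_j)$ and $y=(y_j)$. By \L o\'s's theorem again, $x_j$ and
$y_j$ are joined by a rational curve of degree at most $e$ for
infinitely many $j$. This is a contradiction.
\end{proof}

\end{document}
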